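\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bn}{\mathbf n}
\newcommand{\bc}{\mathbf c}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Isothermal Navier--Stokes Equations and\\ Optimal Integrability of the Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar Navier--Stokes equations of a viscous isothermal gas with
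the no-slip condition. For all data of finite energy we obtain a renormalized
weak solution whose density belongs to $L^q$, up to the boundary, for every
$q<3/2$. The previous range was $q<7/6$, and the number $3/2$ cannot be
increased. Both the integrability and the renormalization property are proved
for every weak solution. The proof uses convex test functions averaged over a
length that depends on the local mass.
\end{abstract}

AMS: 35Q30, 35B45, 76N10

\section{Introduction}
\subsection{Problem formulation}
Consider a viscous isothermal gas in a bounded domain $\Omega\subset\R^2$. Its
density $\varrho$ and velocity $\bu$ are governed in $Q_T=\Omega\times(0,T)$ by
\begin{subequations}\label{NS}
\begin{gather}
\partial_t(\varrho\bu)+\dv(\varrho\bu\otimes\bu)+\nabla\varrho
 =\dv\mathbb S(\bu)+\varrho\mathbf f,\\
\partial_t\varrho+\dv(\varrho\bu)=0,\\
\bu|_{\partial\Omega}=0,\qquad \varrho|_{t=0}=\varrho_0,\qquad
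\varrho\bu|_{t=0}=\varrho_0\bu_0 .
\end{gather}
\end{subequations}
Here $\mathbf f$ is a given force and
$\mathbb S(\bu)=\nu_1(\nabla\bu+\nabla\bu^\top)+\nu_2\dv\bu\,\mathbb I$, with
$\nu_1>0$ and $\nu_1+\nu_2\ge0$.

For pressures $\varrho^\gamma$, global weak solutions go back to Lions
\cite{L}. Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} reached $\gamma>1$ in
the plane. Problem \eqref{NS} was first solved by Plotnikov and Weigant
\cite{PW}, for bounded data without vacuum. By estimating the Radon transform
of the density they obtained a weak solution with $\varrho\in L^q$, $q<7/6$,
away from $\partial\Omega$. Estimates reaching the boundary were given in
\cite{WP}, where the existence of renormalized solutions was left open (we
follow the account in \cite{Yu}). Recently Yu \cite{Yu} constructed
renormalized solutions for $\mathbf f=0$ and all data of finite energy. He uses
the density estimate of \cite{PW}, and we know of no improvement of the
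exponent $7/6$.

For an inviscid isothermal gas in the plane, Serre's compensated integrability
\cite{S} gives $\varrho\in L^{3/2}$. Viscosity destroys the positivity on which
that theory rests. Hong, Peng and Zhu \cite{HPZ} and Liu and Zhang \cite{LZ}
adapted the theory to viscous flows in three dimensions and obtained existence
for $\gamma>4/3$ and $\gamma>9/8$, respectively. In \cite{HPZ} the Hessian of
the test function is capped by a constant, which costs half of the inviscid
gain. We show that in problem \eqref{NS} viscosity causes no loss in the
exponent.

\begin{condition}\label{cond}
The boundary of $\Omega$ is of class $C^\infty$, $\mathbf f\in L^\infty(Q_T)$,
$\varrho_0\ge0$, and $\varrho_0\log(1+\varrho_0)$ and $\varrho_0|\bu_0|^2$ are
integrable.
\end{condition}

\begin{definition}\label{def}
A weak solution of \eqref{NS} is a pair $\varrho\ge0$,
$\bu\in L^2(0,T;W^{1,2}_0(\Omega))$, with
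$\varrho(1+|\bu|^2)\in L^\infty(0,T;L^1(\Omega))$, such that
\begin{gather*}
\int_{Q_T}\big(\varrho\bu\cdot\partial_t\bxi+(\varrho\bu\otimes\bu+\varrho\mathbb I
-\mathbb S(\bu)):\nabla\bxi+\varrho\mathbf f\cdot\bxi\big)
+\int_\Omega\varrho_0\bu_0\cdot\bxi(\cdot,0)=0,\\
\int_{Q_T}\varrho(\partial_t\psi+\bu\cdot\nabla\psi)+\int_\Omega\varrho_0\psi(\cdot,0)=0
\end{gather*}
for all $\bxi\in C_0^\infty(\Omega\times[0,T))$ and
$\psi\in C_0^\infty(\R^2\times[0,T))$. It is renormalized if
\begin{equation}\label{ren}
\int_{Q_T}\big(b(\varrho)(\partial_t\psi+\bu\cdot\nabla\psi)
-\psi(\varrho b'(\varrho)-b(\varrho))\dv\bu\big)+\int_\Omega b(\varrho_0)\psi(\cdot,0)=0
\end{equation}
for the same $\psi$ and all $b\in C^1[0,\infty)$ with compactly supported
derivative.
\end{definition}

\begin{remark}
Throughout, $E\ge1$ is a number such that
\begin{equation}\label{E}
\operatorname*{ess\,sup}_{t}\int_\Omega\varrho(1+|\bu|^2)\,dx
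+\int_{Q_T}\big(|\nabla\bu|^2+|\mathbb S(\bu)|^2\big)+\|\mathbf f\|_{L^\infty}\le E .
\end{equation}
Constants $c,C$ depend only on $\Omega$, $T$, $E$ and the exponents $q$, $\eps$
in use.
\end{remark}

Our main result is the following.

\begin{theorem}\label{T1}
Under Condition \ref{cond}, problem \eqref{NS} has a renormalized weak solution
such that
\begin{equation}\label{main}
\|\varrho\|_{L^q(Q_T)}\le C\ \text{ for all }1\le q<\tfrac32,\qquad
\|\varrho|\bu|^2\|_{L^q(Q_T)}\le C\ \text{ for all }1\le q<\tfrac65 .
\end{equation}
For a.e.\ $t$ it satisfies
\begin{equation}\label{energy}
\int_\Omega\Big(\frac{\varrho|\bu|^2}2+\varrho\log\varrho\Big)(t)
+\int_{Q_t}\big(\mathbb S(\bu):\nabla\bu-\varrho\mathbf f\cdot\bu\big)
\le\int_\Omega\Big(\frac{\varrho_0|\bu_0|^2}2+\varrho_0\log\varrho_0\Big).
\end{equation}
\end{theorem}

These properties of the density do not depend on how the solution is
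constructed.

\begin{theorem}\label{T2}
Let $\partial\Omega\in C^2$. Every weak solution obeying \eqref{E} satisfies
\eqref{main} and is renormalized.
\end{theorem}

Theorem \ref{T2} applies in particular to the solutions of \cite{PW} and
\cite{Yu}. Its proof uses nothing about the viscous stress except its $L^2$
bound. The renormalization does not follow directly from \cite{DL}, which
requires $\varrho\in L^2$. The third theorem shows that the range for the
density is optimal.

\begin{theorem}\label{T3}
There are data satisfying Condition \ref{cond}, with $\bu_0=0$ and
$\mathbf f=0$, and a disc $B\Subset\Omega$, such that no weak solution has
$\varrho\in L^q(B\times(0,T))$ for any $q>3/2$.
\end{theorem}

We do not decide the endpoint $q=3/2$, and we do not claim that $6/5$ is
optimal.

Our test functions are those of Serre, namely gradients of convex functions of
$(t,x)$. Their derivatives have no $L^2$ bound, so we average them over a
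variable length $\ell$. Roughly, $\ell$ is the largest radius $r$ at which the
local Reynolds number $r^{-1}\int_{B(x,r)}\varrho$ is small. Above this length
the pressure absorbs the viscous term, and the variation of $\ell$ along
trajectories is controlled by the dissipation. Isolated dense clusters are
handled by induction on scales, in the spirit of \cite{G}, in cylinders that
follow a mollified flow, as in \cite{V}.

Section \ref{prelim} contains auxiliary facts, and Section \ref{wall} bounds
the mass near the boundary. The key local estimate is proved in Section
\ref{local}. It is applied to averages of the density in Section \ref{aver},
and the averaging is removed in Section \ref{Lq}. The three theorems are
deduced in Section \ref{final}.

\section{Preliminaries}\label{prelim}
\subsection{Notation. Convex potentials. Rough estimates}
In Sections \ref{prelim}--\ref{Lq}, $\partial\Omega\in C^2$ and $(\varrho,\bu)$
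is a weak solution obeying \eqref{E}, extended by zero to $\R^2\times(0,T)$. We
write $\mathbb S=\mathbb S(\bu)$, $D_t=\partial_t+\bu\cdot\nabla$ and
$\varrho(A)=\int_A\varrho\,dx$. The sign $\iint$ denotes integration in $x$ and
$t$. The mean of $g$ over the disc $B(x,r)$ is $[g]_r(x)$, and
$G_s=(4\pi s)^{-1}e^{-|x|^2/4s}$. We fix a smooth even function $\omega$,
nonincreasing on $[0,\infty)$, with $\omega=1$ on $[0,1]$, $\omega=0$ on
$[2,\infty)$ and $|\omega'|\le2$.

Let $d(x)=\dist(x,\R^2\setminus\Omega)$. Fix $d_0\in(0,1)$ such that in the
collar $\{x\in\overline\Omega:d\le d_0\}$ the field $\bn=\nabla d$ and the
nearest boundary point $\bar x$ are $C^1$ functions of $x$, and
$|\bar x-\bar y|\le2|x-y|$. Put $u_n=\bu\cdot\bn$.

By approximation, the identities
\begin{equation}\label{weak}
\iint\varrho D_t\psi=0,\qquad
\iint\big(\varrho\bu\cdot D_t\bxi+\varrho\dv\bxi-\mathbb S:\nabla\bxi
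+\varrho\mathbf f\cdot\bxi\big)=0
\end{equation}
hold for Lipschitz $\psi,\bxi$ that vanish near $t=0,T$, with $\bxi=0$ outside
$\Omega$. They also hold for products of such functions with absolutely
continuous functions of $t$. For $\lambda\ge1$ put
$\zeta_\lambda=(1-\omega(\lambda d))^2$, $\sigma=\zeta_\lambda\varrho$ and
$\bmm=\sigma\bu$. In $\R^2\times(0,T)$ we have
\begin{equation}\label{loc}
\begin{gathered}
\partial_t\sigma+\dv\bmm=g^0,\qquad
\partial_t\bmm+\dv(\sigma\bu\otimes\bu)+\nabla\sigma=\dv(\zeta_\lambda\mathbb S)+\mathbf g,\\
|g^0|\le C\lambda\sqrt{\sigma\varrho}\,|\bu|,\qquad \|\mathbf g\|_{L^1}\le C\lambda .
\end{gathered}
\end{equation}
We also use the standard inequality
\begin{equation}\label{log}
|[\bu]_\delta(y)-[\bu]_r(x)|^2\le C\log\frac{2r}{\delta}\int_{B(x,2r)}|\nabla\bu|^2,
\qquad |x-y|\le r,\quad\delta\le r .
\end{equation}
It follows from the Poincar\'e and Cauchy inequalities, since
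$[\bu]_\delta(y)-[\bu]_r(y)$ is the integral of $\nabla\bu$ over $B(y,r)$
against a kernel bounded by $C/\max\{\delta,|\cdot-y|\}$.

The next two lemmas are proved in Appendix \ref{app}. The first is a dual form
of Serre's inequality.

\begin{lemma}\label{convex}
Let $0<R\le1$, and let $g(t,x)\ge0$ be bounded and compactly supported in
$\R^3$. Call a smooth convex function $\theta(t,x)$ on $\R^3$ admissible if
$|\theta_t|\le1$, $|\theta_{x_1}|\le R$, $|\theta_{x_2}|\le1$. If
$\iint g\,(\det\nabla^2_{t,x}\theta)^{1/3}\le\Lambda$ for all admissible
$\theta$, then $\iint g^{3/2}\le R^{-1/2}\Lambda^{3/2}$.
\end{lemma}

\begin{lemma}\label{rough}
Put
\[
V_r(t)=\int\varrho|\bu-[\bu]_r|^2dx
+\int\!\!\int G_{r^2}(x-y)\varrho(y)|\bu(y)-[\bu]_r(x)|^2\,dy\,dx .
\]
For $0<r\le1$,
\[
\iint_{d<r}\varrho\le Cr^{1/2},\qquad \int_0^T\min\{E,V_r\}\,dt\le Cr^{1/10}.
\]
\end{lemma}

\subsection{Local masses and dissipation}\label{scales}
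A dyadic number is an integer power of $2$. Fix $\eps\in(0,1/10)$. Let $h$ be a
dyadic number, sufficiently small in terms of $\eps,\Omega,T,E$. Put
$L=\lceil10\log(1/h)\rceil$, and let $K$ be the dyadic number in
$[h^{-\eps},2h^{-\eps})$. We write
\[
A\lesssim B\quad\text{if}\quad A\le CL^CB .
\]
Let $\eta(t)\in[0,1]$ be Lipschitz and compactly supported in $(0,T)$, with
$\eta=1$ on $[h,T-h]$ and $\int|\eta'|\le2$. Set
\[
\cD=1+|\nabla\bu|^2+|\mathbb S|^2+(1+|\eta'|)\varrho(1+|\bu|^2)
+h^{-10}\min\{E,V_{h^{100}}\},\qquad \cD(A)=\int_A\cD\,dx .
\]
We integrate $\cD$ only over subsets of a fixed disc. On that disc
$\iint\cD\le C$, by Lemma \ref{rough}.

\begin{lemma}\label{poin}
For a.e.\ $t$, each disc $B$ of radius $r\in[h,1]$ has a vector $\bc_B$, equal
to zero if $B\not\subset\Omega$, such that
\[
\int_B\phi\varrho|\bu-\bc_B|^2dx\lesssim m\,\cD(2B)
\quad\text{whenever}\quad 0\le\phi\le2,\ \ \int_B\phi\varrho\,dx\le m,\ \ m\ge h^8 .
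\]
\end{lemma}
\begin{proof}
If $V_{h^{100}}(t)\ge E$, take $\bc_B=0$; then $m\cD(2B)\ge E$. Otherwise let
$\bc_B$ be the mean of $\bu$ over $B$. The contribution of
$\bu-[\bu]_{h^{100}}$ is at most $2V_{h^{100}}\le2m\cD(2B)$, and \eqref{log}
bounds the rest. If $B\not\subset\Omega$, then $\bu$ vanishes on a fixed
fraction of $2B$. Hence the square of the mean is at most $C\cD(2B)$, and the
mean can be replaced by zero.
\end{proof}

Put $\kappa_r(x)=(1-|x|^2/r^2)_+^L$ and
$\tilde\kappa_r=\kappa_r+h^{10}\mathbf 1_{B(0,r)}$. Then $\kappa_r\ge1/2$ on
$B(0,r/L)$. Considering separately the points where $1-|x|^2/r^2$ is above and
below $1/e$, we get $|\nabla\kappa_r|\le6L\tilde\kappa_r/r$. The local mass
\[
M_r=\kappa_r*\varrho+h^9
\]
is Lipschitz in $(x,t)$ by the continuity equation, and
\begin{gather}
\varrho(B(x,r/L))\le2M_r(x),\qquad \tilde\kappa_r*\varrho\le M_r,\qquad
|\nabla M_r|\le6LM_r/r,\label{M1}\\
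|D_tM_r(x)|\le\frac{6L}r\int\tilde\kappa_r(x-y)\varrho(y)|\bu(x)-\bu(y)|\,dy .\label{M2}
\end{gather}

\begin{lemma}\label{light}
Let $B$ be a disc of radius $r\in[h,1/2]$, let $m\ge h^8$, and put
$B_m=B\cap\{M_r\le m\}$. Then
\[
\varrho(B_m)\lesssim m,\qquad
\int_{B_m}\varrho|D_tM_r|^2dx\lesssim m^3r^{-2}\cD(4B).
\]
\end{lemma}
\begin{proof}
Split $B_m$ into at most $CL^2$ sets of diameter less than $r/L$. Each has mass
at most $2m$ by \eqref{M1}. On $B_m$, \eqref{M2} and Lemma \ref{poin} give
$|D_tM_r|\lesssim mr^{-1}(|\bu-\bc_{2B}|+\cD(4B)^{1/2})$. Now apply Lemma
\ref{poin} with $\phi=\mathbf 1_{B_m}$.
\end{proof}

\begin{lemma}\label{iter}
Let $0\le F(h)\le C/h$ be defined for small dyadic $h$. Suppose that for every
$\eps\in(0,1/10)$ and all small $h$ we have
$F(h)\lesssim K^6+\max_{H\ge Kh}F(H)$. Then $F(h)\le Ch^{-\eps}$ for every
$\eps>0$.
\end{lemma}
\begin{proof}
The number $a=\limsup_{h\to0}\log(1+F(h))/\log(1/h)$ is finite and satisfies
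$a\le\max\{6\eps,(1-\eps)a\}$ for every small $\eps$. Hence $a=0$.
\end{proof}

We apply Lemma \ref{iter} to suprema over all solutions obeying \eqref{E}, so
the resulting constants are uniform.

\section{Estimates near the boundary}\label{wall}
For $0<r\le d_0$ put
\[
Y(r)=\frac1r\iint_{d<r}\min\Big\{1,\frac{\varrho(B(x,r))}r\Big\}\varrho(1+u_n^2).
\]
Clearly $Y(r)\le C/r$, and $Y(r)\le(r'/r)^2Y(r')$ for $r\le r'$.

\begin{theorem}\label{TY}
For every $\eps>0$ we have $Y(r)\le Cr^{-\eps}$.
\end{theorem}

Put $r=2h$, $H=Kh$, $H'=8LH$ and $Y'=1+Y(2H')$. By Lemma \ref{iter} it is
enough to show that $Y(h)\lesssim K^3+Y'$. For $z\in\partial\Omega$ define
\begin{gather*}
\mu(z,t)=\frac1r\int\omega\Big(\frac{|z-\bar y|}r\Big)\omega\Big(\frac{d(y)}r\Big)\varrho(y,t)\,dy,\\
\chi_1=\min\{1,M_{H'}(z,t)/H\},\qquad \chi=\min\{1,\mu+\chi_1\}.
\end{gather*}
Extend these functions to the collar by setting $z=\bar x$. The function
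$\Psi(s)=\int_{s/H}^{s/r}\omega$ satisfies $0\le\Psi\le2$ and vanishes for
$s=0$ and for $s\ge2H$. Insert $\bxi=\eta\Psi(d)\chi\bn$ into \eqref{weak}.
Since $\bn\cdot\nabla\chi=0$, we obtain
\begin{equation}\label{PQ}
P\le Q+C+2\iint_{d<2H}\varrho|\bu||D_t\chi|+C\|\nabla\bxi\|_{L^2},
\end{equation}
where
\[
P=\frac1r\iint\eta\chi\,\omega(d/r)\varrho(1+u_n^2),\qquad
Q=\frac1H\iint_{d<2H}\eta\chi\varrho(1+u_n^2).
\]
If $x\in\Omega$ and $d(x)<h$, then $\mu\ge\varrho(B(x,h))/r$. Hence
$Y(h)\le4P+C$. We estimate the right side of \eqref{PQ} in two lemmas. Let
$\mathcal L$ be the set where $0<d<2H$ and $\chi_1<1$. By \eqref{M1},
\begin{equation}\label{L}
\varrho(B(\bar x,8H))\le2H\quad\text{on }\mathcal L .
\end{equation}

\begin{lemma}\label{w1}
$\iint_{\mathcal L}\varrho|\bu|^2\lesssim H$ and
$\iint_{d<2H}\varrho|\bu||D_t\chi|\lesssim K^2$.
\end{lemma}
\begin{proof}
Cover $\{0<d<2H\}$, with bounded overlap, by discs of radius $3H$ centered on
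$\partial\Omega$. By \eqref{L}, the part of $\mathcal L$ in each disc has mass
at most $2H$. Lemma \ref{poin} with $\bc_B=0$ gives the first estimate.

Outside $\mathcal L$ we have $\chi=1$, so $D_t\chi=0$ a.e.\ there. The kernel
defining $\mu$ is supported in $B(z,8H)$, where $\kappa_{H'}(z-\cdot)\ge1/2$.
Thus on $\mathcal L$ the continuity equation and Lemma \ref{poin} give
\[
|D_t\chi|\lesssim\frac1{r^2}\int\tilde\kappa_{H'}(\bar x-y)\varrho(y)(|\bu(x)|+|\bu(y)|)\,dy
\lesssim\frac{K^2}H\big(|\bu(x)|+\cD(B(\bar x,2H'))^{1/2}\big).
\]
Multiply by $\varrho|\bu|$ and sum over the same discs.
\end{proof}

\begin{lemma}\label{w2}
$Q\lesssim Y'+(PY')^{1/2}$ and $\|\nabla\bxi\|_{L^2}^2\lesssim K^3(P+Y')$.
\end{lemma}
\begin{proof}
Split $\partial\Omega$ into arcs $I$ of length between $r/2$ and $r$. Put
\[
p_I=\frac1r\int_{\bar y\in I}\omega(d/r)\varrho\,dy,\qquad
a_I=\min\Big\{1,\sum_{\dist(I',I)\le2r}p_{I'}\Big\}.
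\]
On $I$ we have $\min\{1,p_I\}\le\min\{1,\mu\}\le a_I$. Therefore
\begin{equation}\label{aI}
\int\eta\sum_Ia_I^2\,dt\le C\int\eta\sum_Ip_I\min\{1,p_I\}\,dt\le CP .
\end{equation}
Since $\chi_1\le\min\{1,\varrho(B(x,2H'))/H\}+h^8$ for $d(x)<2H$, replacing
$\chi$ by $\chi_1$ in $Q$ gives a quantity $\lesssim Y'$. The difference
$\chi-\chi_1$ vanishes outside $\mathcal L$ and is at most $a_I$ for
$\bar x\in I$. With Lemma \ref{w1} this yields
\[
Q\lesssim Y'+\int\eta\sum_Ia_Ig_I\,dt,\qquad
g_I=H^{-1}\varrho(\{x\in\mathcal L:\bar x\in I\}).
\]
For each $x$ in the last set, \eqref{L} gives
$g_I\le\varrho(B(x,5H))/H\le2$. Hence
$\int\sum_Ig_I^2\,dt\le CY(5H)\lesssim Y'$. The first estimate now follows from
\eqref{aI}.

Let $\partial_\tau$ be the derivative along $\partial\Omega$. Then
\[
\|\nabla\bxi\|_{L^2}^2\le C+C\int_0^T\eta\int_{\partial\Omega}
\big(r^{-1}\chi^2+H|\partial_\tau\chi|^2\big).
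\]
Where $\chi<1$, \eqref{L} shows that the sum in the definition of $a_I$ is at
most $K$. So, on $I$,
\[
\chi\le a_I+\chi_1,\qquad |\partial_\tau\chi|\le CKa_I/r+C\chi_1/H .
\]
Finally,
\[
\chi_1(z)^2\le\frac2H\int_{B(z,H')}\min\{1,\varrho(B(x,2H'))/H\}\varrho\,dx+2h^{16},
\]
so that $H^{-1}\int_0^T\int_{\partial\Omega}\chi_1^2\lesssim Y'$. Together with
\eqref{aI} this proves the second estimate.
\end{proof}

Inserting both lemmas into \eqref{PQ} and using Young's inequality, we get
$P\lesssim K^3+Y'$. This proves Theorem \ref{TY}.

\section{Convex test functions}\label{local}
Fix a dyadic number $H_0\le d_0/100$. For dyadic $H\in[Kh,H_0]$ define
\begin{equation}\label{ell}
\ell=\ell^H=\delta\sum_{\substack{r\text{ dyadic}\\ Lh\le r\le H/K}}
r\,\omega(K^3M_r/r)^2,\qquad \delta=\frac1{400L^2}.
\end{equation}
The sum has at most $L$ terms, so \eqref{M1} gives $|\nabla\ell|\le1/8$.

Let $X:[0,T]\to\R^2$ be a Lipschitz curve. Let $\zeta\in[0,1]$ be a Lipschitz
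function, compactly supported in $Q_T$, with $|\nabla\zeta|\lesssim1/H$. Assume
that $\dot X$ is absolutely continuous near the projection of
$\operatorname{spt}\zeta$ on the time axis. Let $0<R\le1$, and put
\begin{gather*}
\bw=\bu-\dot X,\qquad \mathcal N=\{(x,t):\dist(x,\{\zeta(\cdot,t)>0\})<H\},\\
D=\iint_{\mathcal N}\cD,\qquad N=H^{-2}|\mathcal N|,\\
F=\iint\varrho\Big(|D_t\zeta|(1+R|w_1|+|w_2|)+|\nabla\zeta|+\zeta(1+|\ddot X|)\Big).
\end{gather*}

\begin{theorem}\label{Tloc}
In any Cartesian coordinates,
\[
\iint_{\{\ell=0,\ \zeta\ge1/2\}}[\varrho]_h^{3/2}\lesssim R^{-1/2}\Lambda^{3/2},
\qquad \Lambda=F+K^3\big(D+\sqrt{DN}\big).
\]
\end{theorem}

Let $\theta$ be admissible in the sense of Lemma \ref{convex}. For each dyadic
$s\in[4h,4H/K]$ put
\[
\ell_s=\ell+s,\qquad k_s(x,y)=\frac{\mathbf 1_{|x-y|<\ell_s(x)}}{\pi\ell_s(x)^2},
\qquad \langle g\rangle_s(x)=\int k_s(x,y)g(y)\,dy .
\]
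Let $\mathbb H(y,t)=(\nabla^2_{t,x}\theta)(t,y-X(t))$, with indices $0,1,2$.
Put $q=\mathbb H_{11}+\mathbb H_{22}\ge0$ and $q_s=\langle q\rangle_s$. The
divergence theorem gives
\begin{equation}\label{qs}
q_s\le C/\ell_s .
\end{equation}
With $W=(1,\bw)$, define
\[
J_s=\iint\zeta\varrho\,\big(W\cdot\langle\mathbb H\rangle_sW+q_s\big),\qquad J=\sum_sJ_s<\infty .
\]
The next three lemmas show that $J\lesssim\Lambda$.

\begin{lemma}\label{l1}
$\displaystyle J_s\lesssim F+\sqrt{DN}+\iint\zeta\varrho\frac{|D_t\ell|^2}{\ell_s}
+\sqrt D\,\Big(\iint\zeta^2q_s^2\Big)^{1/2}$.
\end{lemma}
\begin{proof}
Put
\[
\Theta=(\Theta_0,\Theta')=\frac1\pi\int_{|z|<1}(\nabla_{t,x}\theta)(t,x-X+\ell_sz)\,dz .
\]
Add the identities \eqref{weak} with $\psi=\zeta(\Theta_0-\dot X\cdot\Theta')$
and $\bxi=\zeta\Theta'$. We have
\[
D_t\psi+\bu\cdot D_t\bxi=\zeta\,W\cdot D_t\Theta+(W\cdot\Theta)D_t\zeta-\zeta\ddot X\cdot\Theta' .
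\]
Hence
\[
\iint\zeta\varrho(W\cdot D_t\Theta+\dv\Theta')\le CF+\iint|\mathbb S|
\big(C|\nabla\zeta|+\zeta|\nabla\Theta'|\big).
\]
By the chain rule,
\[
D_t\Theta=\frac1\pi\int_{|z|<1}\mathbb H(x+\ell_sz,t)\big(W+(0,z)D_t\ell\big)\,dz .
\]
Since $\mathbb H\ge0$, the Cauchy inequality gives
\[
W\cdot D_t\Theta\ge\tfrac12W\cdot\langle\mathbb H\rangle_sW-\tfrac12|D_t\ell|^2q_s .
\]
Likewise $|\nabla\ell|\le1/8$ gives $\dv\Theta'\ge q_s/2$ and
$|\nabla\Theta'|\le2q_s$. It remains to use \eqref{qs}.
\end{proof}

\begin{lemma}\label{l2}
$\iint\zeta\varrho|D_t\ell|^2/\ell_s\lesssim D$.
\end{lemma}
\begin{proof}
Put $m_r=2r/K^3$. Differentiating \eqref{ell} and using the Cauchy inequality,
we get
\[
|D_t\ell|^2\le C\ell\sum_r r\,m_r^{-2}|D_tM_r|^2\,\mathbf 1_{M_r\le m_r}.
\]
For each $r$ and $t$, cover $\{\zeta(\cdot,t)>0\}$ by discs $B$ of radius $r$
centered in this set, such that the discs $4B$ have bounded overlap. The latter
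lie in $\mathcal N$. By Lemma \ref{light}, each $B$ contributes
$\lesssim(m_r/r)\cD(4B)\le\cD(4B)$.
\end{proof}

\begin{lemma}\label{l3}
$\iint\zeta^2q_s^2\lesssim K^3(J+N)$.
\end{lemma}
\begin{proof}
Choose $\Gamma\lesssim1$ with $|\nabla\zeta|\le\delta\Gamma/(6H)$. Let
$\mathcal A$ be the set where
\[
\ell_s<\delta H/(4K)\quad\text{and}\quad\zeta>\Gamma\ell_s/H .
\]
Outside $\mathcal A$, \eqref{qs} gives $\zeta q_s\lesssim K/H$. This part of
the integral is therefore $\lesssim K^2N$.

Fix $t$. Let $x\in\mathcal A$ and $|x-y|<\ell_s(x)$, and put $l=\ell_s(y)$.
Then $7/8\le l/\ell_s(x)\le9/8$. Let $r$ be the dyadic number in
$(l/\delta,2l/\delta]$. It depends only on $y$ and satisfies $Lh\le r\le H/K$.
Since $\ell(y)<\delta r$, formula \eqref{ell} forces $M_r(y)>r/K^3$. Hence
\[
\varrho(B(y,r))\ge r/(2K^3).
\]
For $x'\in B(y,r)$ we have $|x'-x|\le3\ell_s(x)/\delta$, so
$\zeta(x')\ge\zeta(x)/2$. We also have $4r\le\ell_{4r}(x')\le6r$, and $4r$ is
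one of the allowed values of $s$. Consequently,
\[
\frac{\zeta(x)}{\ell_s(x)}\lesssim K^3\sum_{s'}\int\zeta(x')\varrho(x')k_{s'}(x',y)\,dx' .
\]
Since $\int k_s(x,y)\,dx\le C$, this inequality and \eqref{qs} imply
\[
\int_{\mathcal A}\zeta^2q_s^2\,dx
\le C\int q(y)\int_{\mathcal A}\frac{\zeta(x)}{\ell_s(x)}k_s(x,y)\,dx\,dy
\lesssim K^3\sum_{s'}\int\zeta\varrho\,q_{s'}\,dx' .
\]
Integration in $t$ finishes the proof.
\end{proof}

We now complete the proof of Theorem \ref{Tloc}. Summing over the at most $L$
values of $s$, we obtain
\[
J\lesssim F+D+K^{3/2}\sqrt{D(J+N)},
\]
and hence $J\lesssim\Lambda$. The matrix $A$ with columns $W$, $(0,1,0)$,
$(0,0,1)$ has determinant $1$. Therefore
\[
W\cdot\mathbb HW+q=\operatorname{tr}(A^\top\mathbb HA)\ge3(\det\mathbb H)^{1/3}.
\]
Thus $\iint g\,(\det\mathbb H)^{1/3}\le J_{4h}\lesssim\Lambda$ for every
admissible $\theta$, where
\[
g(y,t)=\int\zeta\varrho(x,t)k_{4h}(x,y)\,dx
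\]
does not depend on $\theta$. Lemma \ref{convex}, in the variables $(t,y-X(t))$,
gives $\iint g^{3/2}\lesssim R^{-1/2}\Lambda^{3/2}$. If $\ell(y,t)=0$ and
$\zeta(y,t)\ge1/2$, then $4h\le\ell_{4h}\le5h$ and $\zeta\ge1/4$ on $B(y,h)$.
So $g\ge[\varrho]_h/100$ at such points, and the theorem follows.

\section{Estimates of the averaged density}\label{aver}
Put $Z(h)=\iint[\varrho]_h^{3/2}$.

\begin{theorem}\label{TZ}
For every $\eps>0$ and all small dyadic $h$ we have $Z(h)\le Ch^{-\eps}$.
\end{theorem}

Let $C_0=2E/H_0$, so that $M_{H_0}\le C_0H_0$. For dyadic $H\in[Kh,H_0]$
consider two subsets of $\{h\le t\le T-h,\ \ell^H=0\}$:
\[
\mathcal I_H:\ \ d\ge5H,\ \ h^2\le M_H\le C_0H;\qquad\quad
\mathcal W_H:\ \ 5H\le d\le10H,\ \ M_H\ge H .
\]
We treat $\mathcal I_H$ with moving cylinders and $\mathcal W_H$ with thin
boxes along the boundary.

\subsection{Step 1. Moving cylinders}
\begin{lemma}\label{z1}
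$\iint_{\mathcal I_H}[\varrho]_h^{3/2}\lesssim Z(H)+K^6$.
\end{lemma}
\begin{proof}
The field $\bv=(\kappa_H*(\varrho\bu))/M_H$ is bounded and Lipschitz in $x$,
and $\partial_tM_H+\dv(M_H\bv)=0$. So its flow carries the measure
$M_H(x,0)\,dx$ to $M_H(x,t)\,dx$. Fix a trajectory $X$, an integer $j$, and a
dyadic $m\in[h^2,C_0H]$. Write $M=M_H(X(t),t)$, $\kappa=\kappa_H(x-X(t))$ and
$\tilde\kappa=\tilde\kappa_H(x-X(t))$. Set
\[
\zeta=\alpha(t)\kappa,\qquad
\alpha=\eta\;\omega\Big(\frac tH-j\Big)\,\omega\Big(\frac12\log_2\frac Mm\Big)
\Big(1-\omega\Big(\frac{d(X)}{2H}\Big)\Big).
\]
Let $\mathcal T=\{\alpha>0\}$ and $e(t)=\cD(B(X(t),10H))\ge H^2$. Then
$|\mathcal T|\le4H$, and on $\mathcal T$ we have $m/16\le M\le16m$ and
$d(X)\ge2H$.

For any vector $\bc$,
\[
(M-h^9)(\dot X-\bc)=\int\kappa\varrho(\bu-\bc)\,dx-h^9\dot X,
\]
and $|\dot X|\le E/M$. Take $\bc=\bc_B$ with $B=B(X,5H)$. Lemma \ref{poin}
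gives $|\dot X-\bc_B|\lesssim\sqrt e$ on $\mathcal T$. Hence
\begin{equation}\label{w}
\int\tilde\kappa\varrho|\bw|^2dx\lesssim me,\qquad\text{and}\qquad
|\dot X|\lesssim\sqrt e\ \text{ if }d(X)\le4H .
\end{equation}
While $d(X)>H$, the identities \eqref{weak} show that $\dot X$ is locally
absolutely continuous and
\begin{gather*}
\dot M=\int\varrho\,\bw\cdot\nabla\kappa\,dx,\qquad
M\ddot X=\int\big((\varrho\,\bw\otimes\bw+\varrho\mathbb I-\mathbb S)\nabla\kappa
+\kappa\varrho\mathbf f\big)\,dx .
\end{gather*}
By \eqref{w}, on $\mathcal T$,
\[
|\dot\alpha|\lesssim\frac{1+\sqrt e}H+|\eta'|,\qquad
M|\ddot X|\lesssim\frac{m(1+e)}H+\sqrt e .
\]
Since $\int\kappa\varrho|\dot X|\,dx\le\int\kappa\varrho|\bu|\,dx$, the
definition of $\cD$ gives $|\eta'|\int\kappa\varrho(1+|\bw|)\,dx\le Ce$.

Apply Theorem \ref{Tloc} with $R=1$, and put
$\bar e=\int_{\mathcal T}e\,dt$. Using $m\le C_0H$, we get
\[
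F\lesssim\int_{\mathcal T}\Big(\frac mH+e+\sqrt e\Big)dt,\qquad
\Lambda\lesssim\frac{m|\mathcal T|}H+K^3\big(\bar e+\sqrt{|\mathcal T|\bar e}\big).
\]
Here $|\mathcal T|\le4H$, $\bar e\le C$, and
$|\mathcal T|^3\le16H^2|\mathcal T|\le16\bar e$. Therefore
\[
\iint_{\{\ell=0,\ \zeta\ge1/2\}}[\varrho]_h^{3/2}
\lesssim\int_{\mathcal T}\Big(\frac{m^{3/2}}H+K^{9/2}e\Big)dt .
\]
Sum over $j$, and integrate over the starting points of the trajectories with
respect to the measure $(mH^2)^{-1}M_H(x,0)\,dx$. The right side is bounded by
\[
C\iint_{m/16\le M_H\le16m}\Big(\frac{m^{3/2}}{H^3}+K^{9/2}\frac{\cD(B(x,10H))}{H^2}\Big)
\le C\big(Z(H)+K^{9/2}\big).
\]
Now let $(y,t)\in\mathcal I_H$ and $m\le M_H(y,t)<2m$. By \eqref{M1}, every
trajectory with $|X(t)-y|\le H/(10L)$ has $m/2\le M\le4m$. It thus has
$\zeta(y,t)\ge1/2$ for some $j$. These trajectories have measure at least
$cL^{-2}$. Summing over the at most $CL$ values of $m$ proves the lemma.
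\end{proof}

\subsection{Step 2. Boundary boxes}
\begin{lemma}\label{z2}
$\iint_{\mathcal W_H}[\varrho]_h^{3/2}\lesssim K^6$.
\end{lemma}
\begin{proof}
Let $\{z_i\}$ be a maximal $\sqrt H$-separated subset of $\partial\Omega$. Put
$\chi=1-\omega(2M_H/H)$, and for each $i$ and each integer $j$ let
\[
\zeta=\chi\,\eta\;\omega\Big(\frac tH-j\Big)\,\omega\Big(\frac{|\bar x-z_i|}{\sqrt H}\Big)\,
\omega\Big(\frac{2d-15H}{5H}\Big).
\]
The sets $\{\zeta=1\}$ cover $\mathcal W_H$. Take $X=0$ and direct the $x_2$
axis along $\bn(z_i)$. Let $\mathcal B=\{\zeta>0\}$, and let $\mathcal B^*$ be
its $30H$-neighborhood in the variable $x$. Put
\[
\Xi=1+|u_n|+\sqrt H|\bu|,\qquad I=\frac1H\iint_{\mathcal B}\varrho\,\Xi^2,\qquad
e=I+N+\iint_{\mathcal B^*}\cD,\qquad R=\min\{1,e\}.
\]
We may assume that $\mathcal B$ is nonempty, so that $e>0$. On $\mathcal B$ we
have $|\bn-\bn(z_i)|\le C\sqrt H$, and hence
\[
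1+|u_2|\le C\Xi,\qquad |D_t\zeta|\le C\Xi/H+|\eta'|+|D_t\chi| .
\]
Since $\mathcal B$ has duration at most $4H$, \eqref{E} gives
$H^{-1}\iint_{\mathcal B}\varrho|\bu|^2\le4E$. So
\[
\frac1H\iint_{\mathcal B}\varrho\,\Xi\,(1+R|u_1|+|u_2|)\le C(I+R\sqrt I)\le Ce .
\]
The derivative $D_t\chi$ vanishes outside $\{M_H\le H\}$, and discs of radius
$13H$ centered in $\mathcal B$ are not contained in $\Omega$. Lemmas \ref{poin}
and \ref{light} therefore give
\[
\iint_{\mathcal B}\varrho(1+|\bu|)|D_t\chi|
\le\frac CH\iint_{\mathcal B\cap\{M_H\le H\}}\varrho\big(1+|\bu|^2+|D_tM_H|^2\big)\lesssim e .
\]
The other terms in $F$ are $\lesssim e$ by the definitions of $I$ and $\cD$.
Thus $\Lambda\lesssim K^3e$, and Theorem \ref{Tloc} yields
\[
\iint_{\{\ell=0,\ \zeta=1\}}[\varrho]_h^{3/2}\lesssim K^{9/2}(e+e^{3/2}).
\]
It remains to sum over $i,j$. The sets $\mathcal B^*$ have bounded overlap. On
$\mathcal N\supset\mathcal B$ we have $d<14H$ and $\varrho(B(x,2H))\ge H/4$.
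Hence $\sum I\le C(1+Y(28H))$. Bounding the indicator of $\mathcal N$ by
$4\varrho(B(x,2H))/H$ and using Fubini's theorem, we also get
$\sum N\le CY(28H)$. By Theorem \ref{TY}, $\sum e\le CK$, and so
$\sum(e+e^{3/2})\le CK^{3/2}$.
\end{proof}

\subsection{Step 3. Proof of Theorem \ref{TZ}}
We have $\int[\varrho]_h^{3/2}dx\le C/h$ for a.e.\ $t$. So $Z(h)\le C/h$, and
the times outside $[h,T-h]$ contribute at most $C$ to $Z(h)$. The points where
$[\varrho]_h\le\max\{1,[\varrho]_{Kh}\}$ contribute at most $C+Z(Kh)$. Next put
$r=6Kh$. For $0\le m\le E$ we have $m^{1/2}\le C\min\{1,m/r\}+r$. Hence
\[
\iint_{d<5Kh}[\varrho]_h^{3/2}\le\frac Ch\iint_{d<r}\varrho\;\varrho(B(x,r))^{1/2}
\le CK(Y(r)+1)\le CK^2 .
\]
Let $(y,t)$ be any of the remaining points. Let $H^*$ be the largest dyadic
number not exceeding $\min\{H_0,d(y)/5\}$. Let $H$ be the smallest dyadic
number in $[Kh,H^*]$ with $M_H(y,t)\le C_0H$. If there is none, put $H=H^*$; in
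that case $H<H_0$, and so $d(y)<10H$.

We claim that $\ell^H(y,t)=0$. If $H=Kh$, the sum \eqref{ell} is empty.
Otherwise $M_r>r$ for all dyadic $r\in[Kh,H)$. Since
$[\varrho]_h>[\varrho]_{Kh}$, we then have
\[
\varrho(B(y,h))\ge K^{-2}\varrho(B(y,Kh))\ge h/(2K).
\]
So $M_r\ge h/(4K)\ge2r/K^3$ for $Lh\le r\le Kh$, and every term of \eqref{ell}
vanishes. Finally, $[\varrho]_h>1$ gives $M_H\ge h^2$. Thus
$(y,t)\in\mathcal I_H\cup\mathcal W_H$.

Summing Lemmas \ref{z1} and \ref{z2} over $H$, we obtain
\[
Z(h)\lesssim K^6+\max_{Kh\le H\le H_0}Z(H).
\]
Lemma \ref{iter} completes the proof.

\section{$L^q$ estimates and renormalization}\label{Lq}
\begin{theorem}\label{Ttail}
For every $\eps>0$ and every dyadic $\lambda\ge2$,
\[
\iint_{\varrho\ge4\lambda}\varrho\le C\lambda^{-1/2+\eps}.
\]
\end{theorem}

We use the localized equations \eqref{loc} and write $g_s=G_s*g$. Fix a smooth
convex function $\beta_1$ with $\beta_1=0$ on $[0,1]$ and $\beta_1'=1$ on
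$[2,\infty)$. Put
\[
\beta(z)=\lambda\beta_1(z/\lambda),\qquad A(s)=\iint\beta''(\sigma_s)|\nabla\sigma_s|^2 .
\]

\subsection{Step 1. Small scales}
\begin{lemma}\label{heat}
For $0<\tau\le1/2$ we have
$\int_0^\tau A(s)\,ds\le C\lambda^{-1}+C\lambda\tau^{0.03}$.
\end{lemma}
\begin{proof}
Put $s'=1.01s$. Then $G_s\le CG_{s'}$, $|\nabla G_s|\le Cs^{-1/2}G_{s'}$ and
$|\nabla G_s|^2\le Cs^{-1}G_sG_{s'}$. H\"older's inequality and the bound on
the mass give $\sigma_{s'}\le Cs^{-0.01}\sigma_s$ wherever $\sigma_s\ge1$. In
particular,
\begin{equation}\label{grad}
|\nabla\beta'(\sigma_s)|\le Cs^{-0.51}.
\end{equation}
Convolve \eqref{loc} with $G_s$, multiply the momentum equation by
$\nabla\beta'(\sigma_s)$, and integrate by parts in $t$. We get
\begin{multline*}
A(s)=\iint\big(\dv(\zeta_\lambda\mathbb S)_s+\mathbf g_s\big)\cdot\nabla\beta'(\sigma_s)
-\Big[\int\bmm_s\cdot\nabla\beta'(\sigma_s)\,dx\Big]_0^T\\
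-\iint\beta''(\sigma_s)\,g^0_s\dv\bmm_s+I,
\end{multline*}
where
\[
I=\iint\beta''(\sigma_s)\big((\dv\bmm_s)^2-\nabla\sigma_s\cdot\dv(\sigma\bu\otimes\bu)_s\big).
\]
The viscous term is at most
$\frac12A(s)+C\lambda^{-1}\|\nabla(\zeta_\lambda\mathbb S)_s\|_{L^2}^2$, and
$\int_0^\infty\|\nabla(\zeta_\lambda\mathbb S)_s\|_{L^2}^2ds\le E$. By
\eqref{grad}, the term with $\mathbf g$ and the boundary terms are at most
$C\lambda s^{-0.51}$. The term with $g^0$ is at most $C\lambda s^{-1/2}$,
because $\sigma_s\beta''(\sigma_s)\le C$ and
\[
|g^0_s|^2\le C\lambda^2\sigma_s(\varrho|\bu|^2)_s,\qquad
|\dv\bmm_s|^2\le Cs^{-1}\sigma_s(\varrho|\bu|^2)_{s'} .
\]
To estimate $I$, put $\bv=\bmm_s/\sigma_s$,
$\mathbb T=(\sigma\bu\otimes\bu)_s-\sigma_s\bv\otimes\bv$ and
$\Pi(z)=z\beta'(z)-\beta(z)$. Expanding the derivatives gives
\[
I=\iint\Big(\sigma_s^2\beta''(\sigma_s)(\dv\bv)^2
+\nabla\Pi(\sigma_s)\cdot(\bv\dv\bv-\bv\cdot\nabla\bv)
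-\nabla\beta'(\sigma_s)\cdot\dv\mathbb T\Big).
\]
Now $\dv(\bv\dv\bv-\bv\cdot\nabla\bv)=2\det\nabla\bv$. The functions $\Pi(z)$
and $z^2\beta''(z)$ vanish for $z\le\lambda$ and are bounded by $C\lambda$.
Hence
\[
|I|\le C\iint_{\sigma_s\ge\lambda}\big(\sigma_s|\nabla\bv|^2+s^{-0.51}|\nabla\mathbb T|\big).
\]
Let $U(x,\bc)=\int G_{s'}(x-y)\sigma(y)|\bu(y)-\bc|^2dy$. The quantities
$\sigma_s\nabla\bv$ and $\nabla\mathbb T$ are the integrals of
$\sigma(y)\nabla G_s(x-y)$ against $\bu(y)-\bv(x)$ and against its tensor
square, respectively. So
\[
\sigma_s|\nabla\bv|^2\le Cs^{-1}U(x,\bv),\qquad |\nabla\mathbb T|\le Cs^{-1/2}U(x,\bv).
\]
For every $\bc$ we have $\sigma_s|\bv-\bc|^2\le CU(x,\bc)$. Thus
$U(x,\bv)\le Cs^{-0.01}U(x,\bc)$ where $\sigma_s\ge1$. Taking $\bc=0$ or
$\bc=[\bu]_{\sqrt{s'}}(x)$ and using Lemma \ref{rough}, we find
\[
|I|\le Cs^{-1.02}\int_0^T\min\{E,V_{\sqrt{s'}}\}\,dt\le Cs^{-0.97}.
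\]
Integration in $s$ gives the lemma.
\end{proof}

\subsection{Step 2. Proof of Theorem \ref{Ttail}}
Take $h=\lambda^{-50}$ and $\tau=h^2$. The heat equation and Lemma \ref{heat}
give
\[
\iint\beta(\sigma)=\iint\beta(\sigma_\tau)+\int_0^\tau A(s)\,ds
\le\lambda^{-1/2}\iint\sigma_\tau^{3/2}+C\lambda^{-1}.
\]
Since $G_\tau\le C[G_{2\tau}]_h$, we have $\iint\sigma_\tau^{3/2}\le CZ(h)$.
Also $\beta(z)\ge z/2$ for $z\ge4\lambda$, and $\sigma=\varrho$ for
$d\ge2/\lambda$. By Lemma \ref{rough},
\[
\iint_{\varrho\ge4\lambda}\varrho\le\iint_{d<2/\lambda}\varrho+2\iint\beta(\sigma)
\le C\lambda^{-1/2}\big(1+Z(\lambda^{-50})\big).
\]
Now apply Theorem \ref{TZ} with $\eps/50$ in place of $\eps$.

\subsection{Step 3. Renormalization}
\begin{lemma}\label{renlemma}
The solution $(\varrho,\bu)$ is renormalized.
\end{lemma}
\begin{proof}
Fix $\lambda$; in this proof constants may depend on it. We first prove
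\eqref{ren} for the bounded function $b_\lambda(z)=z-\beta(z)$ and for $\psi$
supported in $\{d>2/\lambda\}$. With $\mathbf r_s=\sigma_s\bu-\bmm_s$ we have
\[
\partial_t\sigma_s+\dv(\sigma_s\bu)=\dv\mathbf r_s+g^0_s,\qquad
\sigma_s|_{t=0}=(\zeta_\lambda\varrho_0)_s .
\]
Multiply by $\psi b_\lambda'(\sigma_s)$, integrate by parts, and let $s\to0$.
On the support of $\psi$, both $g^0_s$ and $b_\lambda'(\sigma_s)\mathbf r_s$
tend to zero in $L^1$. So it is enough to prove
\begin{equation}\label{comm}
\liminf_{s\to0}\int_{Q_T}\beta''(\sigma_s)|\nabla\sigma_s||\mathbf r_s|=0 .
\end{equation}
Put $l=\log(1/s)$, $\delta=s^{100}$, $r=\sqrt s$ and $r'=10\sqrt{sl}$. The
times with $V_\delta\ge E$ have measure at most $Cs^{10}$. By \eqref{grad},
their contribution to \eqref{comm} tends to zero.

Consider any other time, and let $\mathcal U=\Omega\cap\{\sigma_s\le2\lambda\}$.
The values $G_s(x-y)$ with $|x-y|\ge r'$ are at most $s^{24}$. Hence on
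$\mathcal U$,
\[
|\mathbf r_s(x)|^2\le Cs^{48}(1+|\bu(x)|^2)
+C\int_{|x-y|<r'}G_s(x-y)\sigma(y)|\bu(y)-\bu(x)|^2dy .
\]
Split $\bu(y)-\bu(x)$ into the four differences
\[
(\bu-[\bu]_\delta)(y),\quad([\bu]_\delta-[\bu]_r)(y),\quad
[\bu]_r(y)-[\bu]_{r'}(x),\quad([\bu]_{r'}-\bu)(x),
\]
and integrate over $x\in\mathcal U$. The first contributes at most
$CV_\delta$. By \eqref{log} and the Poincar\'e inequality, the third and fourth
contribute at most $Csl\log l\,\|\nabla\bu\|_{L^2(\Omega)}^2$. By \eqref{log},
the second contributes at most
\[
Cl\int|\nabla\bu(z)|^2\int_{\mathcal U}\phi_z\,dx\,dz,\qquad
\phi_z=G_s*(\sigma\mathbf 1_{B(z,2r)})\le\sigma_s .
\]
In polar coordinates centered at $z$, with radius $p$, we have
$p\,\phi_z\le-4s\,\partial_p\phi_z$ for $p\ge4r$. Integrating along rays gives
$\int_{\{\phi_z\le2\lambda\}}\phi_z\,dx\le Cs$.

Altogether, the integral in \eqref{comm} is at most
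$C(A(s)\,sl\log l)^{1/2}+o(1)$. Near $s=0$ the function $A$ is integrable, by
Lemma \ref{heat}, while $1/(sl\log l)$ is not. This proves \eqref{comm}.

Thus the bounded function $b_\lambda(\varrho)$ solves, in $\{d>2/\lambda\}$, a
continuity equation with velocity in $L^2(0,T;W^{1,2})$ and source in $L^2$. By
the DiPerna--Lions lemma \cite{DL}, such an equation obeys the chain rule for
every $b\in C^1$. If $\operatorname{spt}b'\subset[0,\lambda)$, then
$b\circ b_\lambda=b$. Letting $\lambda\to\infty$, we obtain \eqref{ren} for all
$\psi$ vanishing near $\partial\Omega$. For general $\psi$, test with
$\psi\zeta_\lambda$ and let $\lambda\to\infty$. The extra term vanishes because
$b$ is bounded and $\bu/d\in L^2(Q_T)$ by Hardy's inequality.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{final}
\subsection{Proof of Theorem \ref{T2}}
Summing Theorem \ref{Ttail} over dyadic levels gives the first estimate in
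\eqref{main}. Lemma \ref{renlemma} gives \eqref{ren}. For the kinetic energy,
take $1<p<3/2$, $k=p/(p+1)$, $a\in(1/(p+1),k)$ and $q=1+k-a$. Then
\[
(\varrho|\bu|^2)^q=(\varrho|\bu|^2)^{1-a}\varrho^k|\bu|^{2k}.
\]
The space $W^{1,2}_0(\Omega)$ embeds in every Lebesgue space with finite
exponent. So H\"older's inequality and \eqref{E} give
\[
\int_\Omega(\varrho|\bu|^2)^q\,dx\le C\big(\|\varrho\|_{L^p(\Omega)}^p\big)^{\frac1{p+1}}
\big(\|\nabla\bu\|_{L^2(\Omega)}^2\big)^{\frac p{p+1}} .
\]
The time integral of the right side is bounded. As $p\to3/2$ and
$a\to1/(p+1)$, we have $q\to6/5$.

\subsection{Proof of Theorem \ref{T1}}
We use \cite[Theorem 1.1 and Section 7]{PW}: if, in addition to Condition
\ref{cond}, $\varrho_0$ is bounded and bounded away from zero and
$\bu_0\in L^\infty\cap W^{1,2}_0$, then \eqref{NS} has a weak solution. It is a
limit of the solutions of \cite{L,F} with the same data and the pressure
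$\varrho+\epsilon\varrho^\gamma$, as $\epsilon\to0$. The density and momentum
converge weakly in $L^1(Q_T)$, and the velocity converges weakly in
$L^2(0,T;W^{1,2}_0)$. The approximations satisfy the energy inequality with an
extra nonnegative term whose initial value tends to zero. By convexity, the
limit satisfies \eqref{energy}.

For general data put $\varrho_{0,k}=\min\{\varrho_0,k\}+1/k$. Choose
$\bu_{0,k}\in C_0^\infty(\Omega)$ with
$\sqrt{\varrho_{0,k}}\,\bu_{0,k}\to\sqrt{\varrho_0}\,\bu_0$ in $L^2$. The
initial energies then converge. By \eqref{energy} and Gronwall's lemma, the
corresponding solutions $(\varrho_k,\bu_k)$ obey \eqref{E} with a common $E$.

By Theorem \ref{T2}, $\varrho_k$, $\varrho_k\bu_k$ and $\varrho_k|\bu_k|^2$ are
bounded in $L^{7/6}(Q_T)$. Interpolating with \eqref{E}, we see that the first
two are bounded in $L^3(0,T;L^z(\Omega))$ for some $z>1$. Their time
derivatives are bounded in $L^2(0,T;W^{-3,2}(\Omega))$. Since $L^z$ embeds
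compactly in $W^{-1,2}$, both sequences are precompact in
$L^2(0,T;W^{-1,2}(\Omega))$ by the Aubin--Lions lemma. Along a subsequence,
$\varrho_k\rightharpoonup\varrho$, and $\bu_k\rightharpoonup\bu$ in
$L^2(0,T;W^{1,2}_0)$. Pairing the strongly and weakly convergent factors gives
first $\varrho_k\bu_k\rightharpoonup\varrho\bu$, and then
$\varrho_k\bu_k\otimes\bu_k\rightharpoonup\varrho\bu\otimes\bu$, in
$L^{7/6}(Q_T)$. The pressure is linear, so $(\varrho,\bu)$ is a weak solution.
It satisfies \eqref{energy} by convexity. Theorem \ref{T2} supplies the
remaining assertions.

\subsection{Proof of Theorem \ref{T3}}
Let $B=B(x_0,r_0)\Subset\Omega$ with $r_0\le1/2$, and take
\[
\varrho_0=1+\mathbf 1_B\,|x-x_0|^{-2}\,\big|\log|x-x_0|\big|^{-3}.
\]
Then $\varrho_0\log(1+\varrho_0)$ is integrable. For $r<r_0/2$ the initial mass
of $B(x_0,r)$ is at least $m=\pi/\log^2r$. Test the continuity equation of any
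weak solution with $\omega(|x-x_0|/r)$. This gives
\[
\varrho(B(x_0,2r))\ge m-2Et/r\ge m/2\quad\text{for a.e. }t\le mr/(4E).
\]
By Jensen's inequality, for small $r$,
\[
\int_0^T\!\!\int_B\varrho^q\,dx\,dt\ge c\,m^{q+1}r^{3-2q}.
\]
For $q>3/2$ the right side tends to infinity as $r\to0$.

\appendix
\section{Proof of Lemmas \ref{convex} and \ref{rough}}\label{app}
\paragraph{Proof of Lemma \ref{convex}.}
Assume $Z=\iint g^{3/2}>0$. By Brenier's theorem \cite{B}, there is a convex
function $\theta$ on $\R^3$, with gradient in the box
$[-1,1]\times[-R,R]\times[-1,1]$, whose gradient maps the measure
$Z^{-1}g^{3/2}\,dt\,dx$ to the uniform probability measure on this box. By
McCann's Jacobian identity \cite[Theorem 4.4]{M}, the absolutely continuous
part of its Hessian has determinant $8Rg^{3/2}/Z$ a.e.\ on $\{g>0\}$. The
mollifications of $\theta$ are admissible, and their Hessians converge a.e.\ to
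this part. Fatou's lemma gives $2R^{1/3}Z^{2/3}\le\Lambda$.

\paragraph{Proof of Lemma \ref{rough}.}
For the first estimate we may assume $r\le d_0/2$. Insert
\[
\bxi=\eta(t)\min\{d/r,1\}\,\omega(2d/d_0)\,\bn
\]
into \eqref{weak}, with time cutoffs $\eta\uparrow1$ such that
$\int|\eta'|\le2$. We have
$\nabla\bxi=\eta r^{-1}\mathbf 1_{d<r}\,\bn\otimes\bn+O(1)$ in $\Omega$, and
$\|\nabla\bxi\|_{L^2}\le Cr^{-1/2}$. Hence
$r^{-1}\iint_{d<r}\varrho\le Cr^{-1/2}$.

For the second estimate we use an interaction Morawetz identity \cite{CKSTT}.
It plays the role of the Radon transform estimate of \cite{PW}. Take
$\lambda=r^{-1/2}$ in \eqref{loc} and $a(x)=(r^2+|x|^2)^{1/2}$. Then
\begin{multline*}
\frac d{dt}\int\bmm\cdot\nabla a*\sigma\,dx
=\frac12\int\!\!\int\nabla^2a(x-y):(\bu(x)-\bu(y))^{\otimes2}\sigma(x)\sigma(y)\,dx\,dy\\
+\int\big(\sigma\,\Delta a*\sigma-\zeta_\lambda\mathbb S:\nabla^2a*\sigma
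+\mathbf g\cdot\nabla a*\sigma+\bmm\cdot\nabla a*g^0\big)\,dx .
\end{multline*}
Here $\nabla^2a\ge0$, $|\nabla a|\le1$, $\Delta a\ge c/r$ on $B(0,2r)$, and
$\|\nabla^2a*\sigma\|_{L^2(\Omega)}^2\le C\log(2/r)$. Therefore
\[
\int_0^T\sup_x\Big(\int_{B(x,r)}\sigma\Big)^2dt\le Cr\big(\lambda+\log^{1/2}(2/r)\big)\le Cr^{1/2}.
\]
Adding the mass of the layer $\{d<2/\lambda\}$, we get
$\int_0^T\sup_x\varrho(B(x,r))\,dt\le Cr^{1/4}$. Summation over dyadic radii
shows that
\[
\Phi(t)=\sup_{x,\,r>0}r^{-1/5}\varrho(B(x,r))\quad\text{satisfies}\quad\int_0^T\Phi\,dt\le C .
\]
By \eqref{log} and Fubini's theorem,
\[
\int\varrho\,|[\bu]_r-[\bu]_{r/2}|^2dx\le C\Phi r^{1/5}\|\nabla\bu\|_{L^2(\Omega)}^2 .
\]
Telescoping in $L^2(\varrho\,dx)$ gives the same bound for $\bu-[\bu]_r$.
Moreover,
\[
|[\bu]_r(y)-[\bu]_r(y+rz)|^2\le C|z|^2\int_{B(y,(1+|z|)r)}|\nabla\bu|^2 .
\]
Integrating against $G_1(z)\varrho(y)\,dz\,dy$, we obtain
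$V_r\le C\Phi r^{1/5}\|\nabla\bu\|_{L^2(\Omega)}^2$. The lemma follows from
$\min\{E,V_r\}\le(EV_r)^{1/2}$ and the Cauchy inequality in $t$.

\end{document}
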